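\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\underline{\mathrm{Ext}}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\CMreg}{\operatorname{CM.reg}}
\newcommand{\Extreg}{\operatorname{Ext.reg}}
\newcommand{\ASreg}{\operatorname{AS.reg}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}_{\mathrm{fg}}}
\newcommand{\Lot}{\otimes^{L}_A}
\newcommand{\m}{\mathfrak m}
\newcommand{\B}{\mathrm B}

\title[Algebras of AS-regularity One and Two]{Non-commutative Castelnuovo-Mumford Regularity and Algebras of AS-regularity One and Two}
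\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Noetherian connected graded $k$-algebra with a balanced dualizing complex. The number $\ASreg A=\Extreg k+\CMreg A$ is known to vanish exactly when $A$ is AS-regular. We study its next two values. If $\ASreg A\le 1$, or if $A$ is AS-Gorenstein and $\ASreg A\le 2$, then every finitely generated graded module has finite linearity defect, and the Yoneda algebra of $A$ is finitely generated and coherent. Both bounds are sharp. We also prove that an AS-Gorenstein algebra has $\ASreg A\le1$ if and only if the trivial module has finite Ext-regularity and bounded Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Over a singular graded algebra most minimal free resolutions are infinite, and one asks how much of such a resolution is governed by finitely many data. A minimal resolution is built from its linear strands. Avramov and Eisenbud \cite{ae} proved that a finitely generated module over a commutative Koszul algebra has only finitely many strands. If the strands are moreover exact in high homological degrees, the module is said to have finite linearity defect \cite{efs,hi}. In that case its Ext-module is finitely generated, and its Poincar\'e series can be computed from Hilbert series.

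Let $A$ be a Noetherian connected graded $k$-algebra with a balanced dualizing complex. J{\o}rgensen \cite{jo2} extended the theorem of Avramov and Eisenbud to this setting by showing that $\Extreg M-\CMreg M$ lies between $-\CMreg A$ and $\Extreg k$ for all non-zero finitely generated $M$. The length of this interval,
$$\ASreg A=\Extreg k+\CMreg A,$$
was named the AS-regularity of $A$ by Kirkman, Won and Zhang \cite{kwz}. It is zero if and only if $A$ is AS-regular. This is due to R\"omer \cite{rom} for commutative algebras generated in degree $1$, to Dong and Wu \cite{dw} for Koszul algebras, and to Kirkman, Won and Zhang \cite[Theorem 0.8]{kwz} in general. The main result of this article (Theorems \ref{one} and \ref{main}, Corollary \ref{coherent}) concerns the values $1$ and $2$.

\medskip
\noindent{\bf Theorem.} Let $A$ be a Noetherian connected graded $k$-algebra with a balanced dualizing complex. Suppose that $\ASreg A\le 1$, or that $A$ is AS-Gorenstein and $\ASreg A\le 2$. Then every finitely generated graded $A$-module $M$ has finite linearity defect. The Yoneda algebra $\Ext^*_A(k,k)$ is finitely generated and coherent, and $\Ext_A^*(M,k)$ is a finitely presented module over it.
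\medskip

The algebra need not be Koszul or generated in degree $1$, and its Yoneda algebra may have exponential growth. Examples of Roos \cite{roos} show that neither bound can be raised (Example \ref{sharp}). We deduce that the Poincar\'e series of all modules are rational with a common denominator whenever their Hilbert series are (Corollary \ref{rational}). Over a Gorenstein isolated singularity of dimension at least $2$ with $\ASreg A\le2$, all high syzygies are direct sums of modules with linear resolutions (Corollary \ref{isolated}).

Kirkman, Won and Zhang asked for numerical invariants which detect hypersurfaces and the other classical types of singularities \cite[Remark 0.13]{kwz}. Our second result (Theorem \ref{quadric}) shows that the AS-regularity detects the homological behaviour of a quadric hypersurface.

\medskip
\noindent{\bf Theorem.} An AS-Gorenstein algebra $A$ has $\ASreg A\le 1$ if and only if $k$ has finite Ext-regularity and bounded Betti numbers, if and only if the linearity defects of all finitely generated graded modules have a common bound. In this case every finitely generated graded module has bounded Betti numbers.
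\medskip

A commutative algebra generated in degree $1$ with $\ASreg A<\infty$ is Koszul \cite{ap}. The commutative models for our results are the theorems on rings of minimal multiplicity and on Gorenstein rings with $\m^3=0$; see \cite{sj,hi,ais,cinr}. In the non-commutative case, the relation between linearity defect and finiteness properties of the Koszul dual was developed by Mart\'inez-Villa and Zacharia \cite{mz} and by Yanagawa \cite{ya}. For finite dimensional Koszul Gorenstein algebras, our main result corresponds under this relation to Piontkovski's theorem that regular algebras of global dimension $2$ are coherent \cite{pi}. Quotients of Koszul AS-regular algebras by a central quadric were studied by Smith and Van den Bergh \cite{sv}.

The commutative proofs use Artinian reduction, or a Golod homomorphism from a complete intersection. Neither is available here. A non-commutative algebra may have no normal elements of positive degree. As Dong and Wu point out, it is not even known whether $A$ is always a quotient of an AS-Gorenstein algebra. We do not solve that problem, nor do we show that the algebras in the second theorem are quotients of AS-regular algebras. Instead we work directly with the groups $\Ext_A(k,L)$ of a linear strand $L$. They occupy at most $\ASreg A+1$ diagonals, so different strands do not interact when $\ASreg A\le1$. When $\ASreg A=2$ there is one interaction, between the lowest diagonal of a strand and the highest diagonal of the previous one. Over an AS-Gorenstein algebra, we show that the highest diagonal is always locally finite, and that the lowest diagonal is left-bounded as soon as it is locally finite.

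\section{Notations and Preliminaries}

We fix a field $k$. Throughout, $A$ is a left and right Noetherian connected graded $k$-algebra with a balanced dualizing complex $R$, and $\m=A_{\ge1}$. Modules are graded left modules, and right modules are modules over $A^{\mathrm o}$. We write $\Gr A$ for the category of modules and $\gr A$ for that of finitely generated ones. The shifts are $M(n)_j=M_{n+j}$ and $X[n]^i=X^{n+i}$. The $i$-th cohomology of a complex is $h^i(X)$, the graded $k$-dual is $(-)'$, and
$$\Ext^i_A(X,Y)_j=\mathrm{Hom}_{\mathrm D(\Gr A)}(X,Y(j)[i]).$$
A graded space is \emph{locally finite} if its components are finite dimensional, and \emph{left-bounded} if they vanish in all sufficiently negative degrees. An element of cohomological degree $i$ and internal degree $j$ is said to lie \emph{on the diagonal} $i+j$.

\begin{definition}[\cite{jo2,kwz}]
For $X\in\Db(\Gr A)$, put
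\begin{align*}
\CMreg X&=\sup\{i+j\mid \mathrm H^i_\m(X)_j\ne0\},\\
\Extreg X&=\sup\{j-q\mid \Tor^A_q(k,X)_j\ne0\}.
\end{align*}
We always write
$$r=\CMreg A,\qquad \tau=\Extreg k,\qquad \ASreg A=r+\tau,$$
and $d$ denotes the cohomological dimension of $\Gamma_\m$.
\end{definition}

The numbers $r$, $\tau$ and $d$ are the same for $A$ and $A^{\mathrm o}$, and $r$ and $d$ are finite \cite{vdb,dw}. By \cite[Theorems 2.5 and 2.6]{jo2}, if $\tau<\infty$ then $\Extreg X<\infty$ for all $X\in\Db(\Gr A)$.

Let $(-)^\dagger$ denote either $R\Hom_A(-,R)$ or $R\Hom_{A^{\mathrm o}}(-,R)$. Since $R$ has finite injective dimension on both sides, $X\cong X^{\dagger\dagger}$ for every complex $X$ with finitely generated cohomology modules, bounded or not (\cite{ye}, \cite[Proposition 1.3]{yz}). Local duality \cite[Theorem 5.1]{vdb} says that $h^i(M^\dagger)\cong \mathrm H_\m^{-i}(M)'$ for a module $M$. In particular $k^\dagger\cong k$, the cohomology of $M^\dagger$ lies in degrees $-d,\dots,0$, and the cohomology of $R$ lies on diagonals $\ge -r$.

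A Noetherian connected graded algebra $A$ is \emph{AS-Gorenstein of type} $(d,l)$ if, on both sides, it has injective dimension $d$ and $R\Hom(k,A)\cong k(l)[-d]$. Then $A$ is a dualizing complex over itself, and $R=\omega[d]$, where $\omega$ is $A(-l)$ twisted by a graded automorphism. The two meanings of $d$ agree, and $r=d-l$ (see \cite{dw}).

By a \emph{minimal complex} we mean a bounded above complex $F$ of finitely generated free modules with $\partial F\subseteq\m F$. Each $X\in\Db(\Gr A)$ is isomorphic to an essentially unique minimal complex, its minimal resolution. We let $P$ be the minimal resolution of ${}_Ak$. For $M\in\gr A$, the $q$-th syzygy is $\Omega^qM$ and the $q$-th Betti number is $\beta_q(M)=\dim\Tor^A_q(k,M)$.

\begin{definition}\label{strand}
A minimal complex $L$ is \emph{$t$-linear} if $L^{-q}$ is generated in degree $q+t$ for all $q$. For a minimal complex $F$, let $F_{(t)}^{-q}$ be the submodule of $F^{-q}$ generated by its elements of degree $\le q+t$. By minimality $F_{(t)}$ is a subcomplex. The $t$-linear complex $F_{(t)}/F_{(t-1)}$ is the \emph{$t$-th strand} of $F$. The strands of $X\in\Db(\Gr A)$ are those of its minimal resolution. The \emph{linearity defect} of $X$ is
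$$\ld X=\sup\{q\mid h^{-q}(L)\ne0\text{ for some strand $L$ of }X\}.$$
\end{definition}

For modules over algebras generated in degree $1$, this is the linearity defect of \cite{hi}. If a minimal complex $F$ is exact at $F^{-q}$, then the cycles in $F^{-q}$ lie in $\m F^{-q}$. So $\partial$ is injective on any minimal generating space of $F^{-q}$. It follows that, for $X\in\Db(\Gr A)$, the least degree of a generator of $F^{-q}$ increases strictly with $q$ for $q\gg0$, as long as $F^{-q}\neq0$. Hence $X$ has only finitely many non-zero strands when $\tau<\infty$.

Let $E=\Ext^*_A(k,k)$. Then $E(X)=\Ext_A^*(X,k)$ is a left $E$-module by composition. Put
$$E_t(X)=\bigoplus_q\Ext^q_A(X,k)_{-q-t},\qquad C=E_0(k),$$
both graded by $q$. Thus $C$ is a subalgebra of $E$, and $E_t(X)$ is a graded $C$-module. We use the following standard facts (see \cite[Chapters 1 and 2]{pp}).

(Y1) The algebra $C$ is the quadratic dual of the quadratic part of $A$. In particular it is generated by $C_1=A_1'$.

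(Y2) For a minimal complex $F$, the action of $C_1$ on $E(F)=(k\otimes_AF)'$ is, up to sign, the transpose of the linear part of $\partial$. The relations of $C$ express the condition $\partial^2=0$ for a linear complex. So $L\mapsto E_0(L)$ is an exact anti-equivalence from $0$-linear complexes to left-bounded locally finite graded $C$-modules. We denote its inverse by $N\mapsto L(N)=A\otimes_k N'$. The $t$-th strand of $F$ is $L(E_t(F))(-t)$.

(Y3) Up to signs, the Yoneda algebra of $A^{\mathrm o}$ is the opposite algebra of $E$.

\begin{lemma}\label{fg}
If $L(N)$ has bounded cohomology, then $N$ is a finitely generated $C$-module.
\end{lemma}

\begin{proof}
For $q\gg0$ the differential $N_q'\to A_1\otimes_k N_{q-1}'$ is injective. Dually, $N_q=C_1N_{q-1}$.
\end{proof}

\section{Linear complexes}

In this section we assume that $\tau<\infty$, and we prepare the proofs of the main results. Put $U=E_\tau(k)$. This is a non-zero graded $C$-bimodule with $U_{<0}=0$. For any complex $X$, let
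$$\B^s(X)=\bigoplus_i\Ext^i_A(k,X)_{s-i},$$
graded by $i$. An exact triangle $X\to Y\to Z\to X[1]$ gives exact sequences
\begin{equation}\label{les}
\B^s(X)\longrightarrow\B^s(Y)\longrightarrow\B^s(Z)\longrightarrow\B^{s+1}(X)\longrightarrow \B^{s+1}(Y),
\end{equation}
in which the connecting map has degree $1$ and the other maps have degree $0$.

\begin{lemma}\label{band}
Let $L$ be a $t$-linear complex.

(1) $\B^s(L)=0$ unless $t-\tau\le s\le t+r$.

(2) If $g\in\mathbb Z$ and $\Ext^i_A(k,L)=0$ for all $i<g$, then $h^i(L)=0$ for all $i<g-d$.
\end{lemma}

\begin{proof}
We may assume that $t=0$. The space $\Ext^i_A(k,L)_j$ is a subquotient of
\begin{equation}\label{hom}
\prod_p\mathrm{Hom}_{\Gr A}\big(P^{-p},L^{i-p}(j)\big).
\end{equation}
The module $P^{-p}$ is generated in degrees $\le p+\tau$, while $L^{i-p}(j)$ vanishes in degrees $<p-i-j$. So \eqref{hom} is zero if $i+j<-\tau$. This is the lower bound in (1).

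By biduality and adjunction,
\begin{equation}\label{dual}
R\Hom_A(k,L)\cong R\Hom_{A^{\mathrm o}}(L^\dagger,k^\dagger)\cong (L^\dagger\Lot k)'.
\end{equation}
We claim that if $Z$ is a module with $Z_{<n}=0$, then the cohomology of $L^\dagger\Lot Z$ lies on diagonals $\ge n-r$. Indeed, $L^\dagger\Lot Z=\Hom_A(L,R)\otimes_AQ$, where $Q$ is a minimal free resolution of $Z$. Using the truncation triangles of $R$, it suffices to consider the complexes $\Hom_A(L,h^i(R)[-i])\otimes_AQ$. The generators of $L$ lie on the diagonal $0$, those of $Q$ lie on diagonals $\ge n$, and $h^i(R)[-i]$ lies on diagonals $\ge-r$. This proves the claim. For $Z=k$, the claim and \eqref{dual} give the upper bound in (1).

Under the hypothesis of (2), \eqref{dual} shows that $h^i(L^\dagger\Lot k)=0$ for $i>-g$. The same then holds with the finite dimensional module $A/A_{\ge n}$ in place of $k$. Fix $i>-g$ and $j$. By the claim, $h^i(L^\dagger\Lot A_{\ge n})_j=0$ for $n>i+j+r$. The sequence $0\to A_{\ge n}\to A\to A/A_{\ge n}\to0$ now gives $h^i(L^\dagger)_j=0$. Since $L^\dagger$ is bounded below, it has bounded cohomology, lying in degrees $\le -g$. Therefore $L\cong L^{\dagger\dagger}$ has cohomology only in degrees $\ge g-d$.
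\end{proof}

Next we examine the two extreme diagonals.

\begin{lemma}\label{bottom}
For a left-bounded locally finite $C$-module $N$, composition gives a natural isomorphism of graded spaces $\B^{-\tau}(L(N))\cong\Hom_C(N,U)$.
\end{lemma}

\begin{proof}
Let $f$ be an element of \eqref{hom} with $L=L(N)$ and $i+j=-\tau$. For degree reasons, $f$ vanishes on $P_{(\tau-1)}$ and sends the generators of degree $p+\tau$ of $P^{-p}$ into $N_{p-i}'$. So $f$ is the same as a family of linear maps $N_{p-i}\to U_p$. It is a cocycle if and only if it is a morphism of complexes from the $\tau$-th strand of $P$ to $L(j)[i]$. By (Y2), such morphisms correspond to $C$-linear maps $N\to U$ of degree $i$. There are no non-zero coboundaries, because \eqref{hom} vanishes on the diagonal $-\tau-1$.
\end{proof}

\begin{lemma}\label{top}
If $A$ is AS-Gorenstein and $L$ is $t$-linear, then $\B^{t+r}(L)$ is locally finite.
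\end{lemma}

\begin{proof}
We may assume that $t=0$ and $L=L(N)$. Let $G=\Hom_A(L,A)$. Then $G^q=N_q\otimes_kA$, with $N_q$ in internal degree $-q$. As $A$ is a dualizing complex, the argument for \eqref{dual} gives
$$R\Hom_A(k,L)\cong(G\otimes_AP)'(l)[-d].$$
Since $r=d-l$, we have to show that the part of $h^n(G\otimes_AP)$ on the diagonal $0$ is finite dimensional for each $n$.

Put $W_p=(P^{-p})_p$. A cochain of degree $n$ on the diagonal $0$ is a finite sum $z=\sum_{p\ge0}z_p$ with $z_p\in N_{n+p}\otimes_k W_p$. Suppose that $z$ is a non-zero cocycle, and let $p$ be minimal with $z_p\ne0$. If $p>0$, then the component of $\partial z$ in $G^{n+p}\otimes_AP^{-p+1}$ is $\pm(1\otimes\partial)z_p$. This is non-zero, since $\partial$ is injective on $W_p$. Hence $p=0$. So $z\mapsto z_0$ embeds the space of these cocycles in $N_n$.
\end{proof}

\begin{lemma}\label{depth}
Let $A$ be AS-Gorenstein.

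(1) If $\ASreg A\ge1$, then $C_1u\ne0$ and $uC_1\ne0$ for each non-zero homogeneous $u\in U$.

(2) Suppose that $\ASreg A\ge2$. Let $N\subseteq \widetilde N$ be left-bounded locally finite $C$-modules with $\dim\widetilde N/N<\infty$. Then $\Hom_C(\widetilde N,U)\to\Hom_C(N,U)$ is surjective.
\end{lemma}

\begin{proof}
If $T$ is a finite dimensional $C$-module, then $L(T)$ is a finite extension of complexes $A(-q)[q]$. By the Gorenstein condition, $\B^s(L(T))=0$ for $s\ne r$.

(1) Since $-\tau\ne r$, Lemma \ref{bottom} gives $\Hom_C(k,U)=0$. This is the first assertion. The second is the same assertion for $A^{\mathrm o}$, by (Y3).

(2) Since $1-\tau\ne r$, we have $\B^{1-\tau}(L(\widetilde N/N))=0$. Apply \eqref{les} and Lemma \ref{bottom} to $0\to L(\widetilde N/N)\to L(\widetilde N)\to L(N)\to0$.
\end{proof}

The following lemma is the key to the case $\ASreg A=2$.

\begin{lemma}\label{key}
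Let $A$ be AS-Gorenstein with $\ASreg A\ge1$, and let $L$ be $t$-linear. If $\B^{t-\tau}(L)$ is locally finite, then it is left-bounded.
\end{lemma}

\begin{proof}
We may assume that $t=0$ and $L=L(N)$, so that $\B^{-\tau}(L)=\Hom_C(N,U)$. In the finite dimensional space $\Hom_C(N,U)_0$, the subspaces of maps which vanish on $N_{<m}$ form a decreasing chain with zero intersection. Hence there is $m_0>0$ such that these subspaces are zero for all $m\ge m_0$.

Let $m\ge m_0$ and $f\in\Hom_C(N,U)_{-m}$. Then $f$ vanishes on $N_{<m}$, because $U_{<0}=0$. For $\xi\in C_m$, the map $\eta\mapsto f(\eta)\xi$ is left $C$-linear of degree $0$ and vanishes on $N_{<m}$. So it is zero. Thus $f(N)C_m=0$, and $m$ applications of Lemma \ref{depth}(1) give $f=0$.
\end{proof}

\section{Algebras of AS-regularity one}

In this section we bound the linearity defect when $\ASreg A\le1$. Then we characterize the AS-Gorenstein algebras with this property.

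\begin{theorem}\label{one}
Suppose that $\ASreg A\le1$. For every non-zero $X\in\Db(\Gr A)$,
$$\ld X\le d-\depth X,$$
where $\depth X=\inf\{i\mid\Ext^i_A(k,X)\ne0\}$.
\end{theorem}

\begin{proof}
Let $F$ be the minimal resolution of $X$, and let $L_t$ be its strands. Only finitely many are non-zero. By Lemma \ref{band}(1), $\B^s(L_t)=0$ for $s<t-\tau$, and $\B^{s+1}(F_{(t-1)})=0$ for $s>t+r-2$. Since $r+\tau\le1$, every $s$ satisfies one of these two inequalities. So all the connecting maps $\B^s(L_t)\to\B^{s+1}(F_{(t-1)})$ vanish. Consequently $\Ext^i_A(k,L_t)$ is a subquotient of $\Ext^i_A(k,X)$, and it is zero for $i<\depth X$. Now apply Lemma \ref{band}(2).
\end{proof}

We need two known results. Let $A$ be AS-Gorenstein. A module $M\in\gr A$ is \emph{maximal Cohen-Macaulay} (MCM) if $\Ext_A^i(M,A)=0$ for all $i>0$. By \cite{bu}, the stable category of MCM modules is equivalent to the quotient $\mathrm D_{\mathrm{sg}}$ of $\Db(\Gr A)$ by the perfect complexes, and $\Omega$ corresponds to $[-1]$. Secondly, by \cite{ssw}, a finitely generated algebra of GK-dimension at most $1$ has nilpotent prime radical, and modulo this radical it is a finite module over its center.

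\begin{theorem}\label{quadric}
Let $A$ be AS-Gorenstein. The following are equivalent:

(1) $\ASreg A\le1$;

(2) there is $p\ge1$ such that $\Omega^{n+p}k\cong(\Omega^nk)(-p)$ for all $n>d$;

(3) $\Extreg k<\infty$ and every $M\in\gr A$ has bounded Betti numbers;

(4) $\Extreg k<\infty$ and $k$ has bounded Betti numbers;

(5) $\sup\{\ld M\mid M\in\gr A\}<\infty$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Put $Z=\Omega^{d+1}k$. Brutal truncation of $P$ gives an exact triangle
$$P^{\ge-d}\longrightarrow k\stackrel{\theta}{\longrightarrow}Z[d+1]\longrightarrow P^{\ge-d}[1].$$
Let $\theta_n\in\Ext^{d+1}_A(A/A_{\ge n},Z)_0$ be the pullback of $\theta$. Since $\mathrm H^{d+1}_\m(Z)=0$, we have $\theta_n=0$ for $n\gg0$. We claim that $\theta_2=0$.

As $\depth\Omega^dk\ge d$, the map $\Ext^d_A(k,Z)\to\Ext^d_A(k,P^{-d})$ is injective. Its target lies in degrees $\le d+\tau-l\le1$. So $\Ext^d_A(k(-j),Z)_0=0$ for $j\ge2$, and hence $\Ext^d_A(A_{\ge2}/A_{\ge n},Z)_0=0$. Therefore
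$$\Ext^{d+1}_A(A/A_{\ge2},Z)_0\longrightarrow\Ext^{d+1}_A(A/A_{\ge n},Z)_0$$
is injective for $n\geq2$, which proves the claim.

By the claim, $A/A_{\ge2}\to k$ factors through the perfect complex $P^{\ge-d}$, so it vanishes in $\mathrm D_{\mathrm{sg}}$. Its kernel is $k(-1)^b$, where $b=\dim A_1$. Thus $k$ is a direct summand of $k(-1)^b[1]$ in $\mathrm D_{\mathrm{sg}}$. Equivalently, $(\Omega Z)(1)$ is a direct summand of $Z^b$ in the stable category of MCM modules. The autoequivalence $\Omega(-)(1)$ therefore maps the finite set of isomorphism classes of non-free indecomposable summands of $Z$ injectively into itself. Some power of it fixes each of them, so $(\Omega^pZ)(p)$ and $Z$ are stably isomorphic for some $p\ge1$. Both are minimal syzygies of MCM modules, and so have no free summands. Hence they are isomorphic.

(2) $\Rightarrow$ (4) and (3) $\Rightarrow$ (4) are clear, and (1) $\Rightarrow$ (5) follows from Theorem \ref{one}.

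(1) $\Rightarrow$ (3). By Theorem \ref{one} and Lemma \ref{fg}, $E(M)$ is a finitely generated $C$-module. By (2), the numbers $\dim C_q\le\beta_q(k)$ are bounded. Hence so are the $\beta_q(M)$.

(4) $\Rightarrow$ (1). Suppose that $\ASreg A\ge2$. The algebra $C$ is finitely generated and has bounded Hilbert function, so its GK-dimension is at most $1$. Its prime radical $\mathfrak n$ is thus a nilpotent graded ideal, and $\overline C=C/\mathfrak n$ is finite over its center. The center is a finitely generated connected graded algebra of Krull dimension at most $1$. So there is a homogeneous central element $z\in\overline C_{\ge1}$, possibly zero, such that $\overline C/z\overline C$ is finite dimensional.

Choose a non-zero homogeneous $u\in U$ with $\mathfrak nu=0$, and put $N=Cu$. The kernel of $z$ on $N$ is a module over $\overline C/z\overline C$, so it is zero by Lemma \ref{depth}(1). For $j\ge1$ consider the $C$-module $\widetilde N=z^{-j}N\subseteq N[z^{-1}]$. Then $\widetilde N/N$ is finite dimensional. By Lemma \ref{depth}(2), the inclusion $N\subseteq U$ extends to a map $\widetilde N\to U$ of degree $0$. This map is injective, because $z^j\widetilde N\subseteq N$ and $z$ acts injectively on $\widetilde N$. For large $j$, however, $\widetilde N$ has non-zero elements of negative degree, and $U$ has none. This is a contradiction.

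(5) $\Rightarrow$ (1). Let $n\ge0$ bound the linearity defects. A non-zero strand has non-zero cohomology at its first non-zero term. So every non-zero strand of $k$ begins in homological degree $\le n$, and $\tau<\infty$.

Suppose that $r+\tau\ge2$. Let $Q$ be the minimal resolution of $k_A$. For $m>d$, the minimal complex $Y=\Hom_{A^{\mathrm o}}(Q^{\ge-m},A)$ has cohomology $k(l)$ in degree $d$, a module $M$ in degree $m$, and no other cohomology. So there is an exact triangle
$$k(l)[-d]\longrightarrow Y\longrightarrow M[-m]\longrightarrow k(l)[1-d].$$
The cohomology of $k\Lot k(l)[-d]$ lies on diagonals $\ge r\ge2-\tau$. Hence $k\otimes_AY$ and $k\Lot M[-m]$ have the same cohomology on the diagonal $-\tau$. This means that
$$\dim\Tor^A_{m-p}(k,M)_{-p-\tau}=\dim U_p\qquad\text{for all }p\le m.$$
Let $p_0$ be minimal with $U_{p_0}\ne0$, and take $m>p_0+n+d$. The $(-m-\tau)$-th strand of $M$ is then a finite complex, whose last non-zero term is in homological degree $m-p_0$. Since $\ld M\le n$, its part in homological degrees $\ge n$ is the minimal resolution of a module of projective dimension $m-p_0-n>d$. This contradicts the Auslander-Buchsbaum formula \cite[Theorem 3.2]{jo1}, by which a finite projective dimension is at most $\depth A=d$.
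\end{proof}

\section{AS-Gorenstein algebras of AS-regularity two}

By Theorem \ref{quadric}, the linearity defects over an AS-Gorenstein algebra with $\ASreg A=2$ have no common bound. We now prove that each of them is nevertheless finite.

\begin{theorem}\label{main}
Let $A$ be AS-Gorenstein with $\ASreg A=2$. Then $\ld X<\infty$ for every $X\in\Db(\Gr A)$.
\end{theorem}

\begin{proof}
The minimal resolution $F$ of $X$ has finitely many non-zero strands. We show by induction on their number that they all have bounded cohomology. We may assume that $F\ne0$. Let $t$ be the largest index of a non-zero strand, and consider
\begin{equation}\label{ses}
0\longrightarrow F_{(t-1)}\longrightarrow F\longrightarrow L\longrightarrow0,
\end{equation}
where $L$ is the $t$-th strand. Since $X\in\Db(\Gr A)$, each $\Ext^i_A(k,F)_j$ is finite dimensional, and $\Ext^i_A(k,F)=0$ for $i\ll0$. So $\B^s(F)$ is locally finite and left-bounded for all $s$. We claim that $\B^s(L)$ is left-bounded for all $s$. We use the exact sequence
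\begin{equation}\label{three}
\B^s(F)\longrightarrow\B^s(L)\longrightarrow\B^{s+1}(F_{(t-1)}).
\end{equation}

If $s<t-\tau$, then $\B^s(L)=0$ by Lemma \ref{band}(1).

If $s>t-\tau$, then $s+1>t-1+r$, because $r+\tau=2$. By Lemma \ref{band}(1) the last term of \eqref{three} is zero. So $\B^s(L)$ is a quotient of $\B^s(F)$, and it is left-bounded.

Finally let $s=t-\tau$, so that $s+1=t-1+r$. By Lemma \ref{band}(1) again, $\B^{s+1}(F_{(t-2)})=0$. Thus the last term of \eqref{three} embeds in
$$\B^{t-1+r}(F_{(t-1)}/F_{(t-2)}),$$
which is locally finite by Lemma \ref{top}. It follows from \eqref{three} that $\B^{t-\tau}(L)$ is locally finite. By Lemma \ref{key} it is left-bounded. This proves the claim.

Only finitely many of the $\B^s(L)$ are non-zero. Hence $\Ext^i_A(k,L)=0$ for $i\ll0$, and $L$ has bounded cohomology by Lemma \ref{band}(2). By \eqref{ses}, the minimal complex $F_{(t-1)}$ now belongs to $\Db(\Gr A)$. It has one strand fewer than $F$, so the induction hypothesis applies to it.
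\end{proof}

A graded algebra is \emph{left coherent} if every homogeneous map between finitely generated graded free left modules has a finitely generated kernel. For $E$ this is understood with respect to the bigrading.

\begin{corollary}\label{coherent}
Suppose that $\ASreg A\le1$, or that $A$ is AS-Gorenstein and $\ASreg A\le2$. Then $C$ and $E$ are finitely generated algebras, and they are left and right coherent. For each $X\in\Db(\Gr A)$, the module $E(X)$ is finitely presented over both $C$ and $E$.
\end{corollary}

\begin{proof}
Let $\mathcal N$ be the class of left-bounded locally finite $C$-modules $N$ such that $L(N)$ has bounded cohomology. By Lemma \ref{fg}, its members are finitely generated. By Theorems \ref{one} and \ref{main}, it contains $E_t(X)$ for all $t$ and all $X\in\Db(\Gr A)$. In particular it contains $C$, and hence all finitely generated free $C$-modules.

Let $\varphi:N\to\widetilde N$ be a map between members of $\mathcal N$. The cone $Y$ of $L(\varphi):L(\widetilde N)\to L(N)$ lies in $\Db(\Gr A)$, and the long exact Ext sequence gives
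\begin{equation}\label{kernel}
E_0(Y)\cong\operatorname{Ker}\varphi.
\end{equation}
So $\mathcal N$ is closed under kernels. It follows that $C$ is left coherent and that the members of $\mathcal N$ are finitely presented.

Now $E(X)$ is a finite direct sum of members of $\mathcal N$, and so is $E$. In particular $E$ is a finitely generated algebra and $E(X)$ is a finitely generated $E$-module. The kernel of a homogeneous map from a finitely generated free $E$-module to another one, or to $E(X)$, is finitely generated over $C$, and therefore over $E$. This proves the assertions on the left. Right coherence follows from (Y3).
\end{proof}

We write $H_M(z)$ for the Hilbert series of $M$, and $P_M(z)=\sum_q\beta_q(M)z^q$ for its Poincar\'e series.

\begin{corollary}\label{rational}
Let $A$ be as in Corollary \ref{coherent}. Suppose that $f(z)$ is a non-zero polynomial such that $f(z)H_N(z)$ is a Laurent polynomial for all $N\in\gr A$, and put $g(z)=f(z)H_A(z)$. Then $g(-z)P_M(z)$ is a polynomial for every $M\in\gr A$.
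\end{corollary}

\begin{proof}
Let $L_t$ be the strands of $M$. Each of them is a finite complex in each internal degree. Taking Euler characteristics, we get
$$H_A(z)P_M(-z)=\sum_{t}\sum_i(-1)^iz^{-t}H_{h^i(L_t)}(z).$$
The sum is finite by Theorems \ref{one} and \ref{main}. Multiply by $f(z)$.
\end{proof}

The algebra $A$ is a \emph{graded isolated singularity} if the quotient of $\gr A$ by the finite dimensional modules has finite global dimension. If such an algebra is AS-Gorenstein with $d\ge2$, then the stable category of MCM modules has the Serre functor $(\omega\otimes_A-)[d-1]$, by a theorem of Ueyama \cite{ue}.

\begin{corollary}\label{isolated}
Let $A$ be an AS-Gorenstein graded isolated singularity with $d\ge2$ and $\ASreg A\le2$. For every $M\in\gr A$ and all $n\gg0$, $\Omega^nM$ is a finite direct sum of modules $M_t$, where $M_t$ has a $t$-linear resolution.
\end{corollary}

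\begin{proof}
We may assume that $M\neq0$. Let $n\ge d+\ld M$. The strands $L_t$ of $\Omega^nM$ are resolutions of the modules $M_t=h^0(L_t)$. These modules are $d$-th syzygies, so they are MCM. They are the successive quotients of a finite increasing filtration of $\Omega^nM$. It suffices to show that $\Ext^1_A(M_t,M_s)_0=0$ for $t>s$. By Serre duality, this space is dual to the space of stable maps
$$\Omega^{d-2}M_s\longrightarrow\omega\otimes_AM_t.$$
The source is generated in degree $s+d-2$, and the target vanishes in degrees $<t+l$. Since $d-l=r\le2$, we have $s+d-2<t+l$. So there are no non-zero maps.
\end{proof}

\begin{example}
Let $S$ be a Noetherian Koszul AS-regular algebra of dimension $d$ with $H_S(z)=(1-z)^{-d}$, for instance a Sklyanin algebra. Let $A$ be the Veronese subalgebra $S^{(3)}$ if $d=3$, and $S^{(2)}$ if $d=4$. Then $A$ is a graded isolated singularity. It is Koszul \cite[Chapter 3]{pp}, and it is AS-Gorenstein of type $(3,1)$ or $(4,2)$ respectively \cite{jz}. So $\ASreg A=2$. Every finitely generated $A$-module $M$ is the Veronese module of $S\otimes_AM$, so Corollary \ref{rational} applies with $f(z)=(1-z)^d$. Thus all Poincar\'e series over $A$ have the common denominator $1-7z+z^2$ if $d=3$, and $1-6z+z^2$ if $d=4$. The Koszul dual of $A$ is a coherent algebra of exponential growth.

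Adjoining a central variable of degree $e$ raises $\tau$ by $e-1$ and lowers $r$ by $e-1$. For $e\ge2$ this gives examples which are not Koszul.
\end{example}

We finish by showing that the bounds on $\ASreg A$ are sharp, even for commutative algebras. The construction goes back to Roos \cite{roos}.

\begin{example}\label{sharp}
Let $A=D\otimes_kD$, where $D=k[a,b]/(a,b)^2$. This is a Koszul algebra with top degree $2$, so $\ASreg A=2$. Its Yoneda algebra $E=C$ is generated by two free algebras $k\langle x,y\rangle$ and $k\langle u,v\rangle$, with $x,y$ anticommuting with $u,v$. It has global dimension $2$ and Hilbert series $(1-2z)^{-2}$.

Let $I=Cx+Cu+C(y-v)$. Modulo $I$ we have $y^n\equiv\pm v^n$, so that $xy^n\equiv uy^n\equiv0$ and $vy^n\equiv\pm y^{n+1}$. Thus the powers of $y$ span $C/I$. They are independent, because $C/I$ maps onto the module with basis $e_0,e_1,\dots$ given by
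$$xe_n=ue_n=0,\qquad ye_n=e_{n+1},\qquad ve_n=(-1)^ne_{n+1}.$$
The kernel $K$ of the map $C(-1)^3\to C$ given by $x,u,y-v$ is free, and its generators are counted by the series
$$3z-1+\frac{(1-2z)^2}{1-z}=\frac{z^2}{1-z}.$$
So $K$ is not finitely generated. Since $L(C)=P$, the construction in \eqref{kernel} gives $Y\in\Db(\Gr A)$ with $E_0(Y)\cong K$. A high syzygy $M$ in the minimal resolution of $Y$ is then a module such that $E(M)$ is not finitely generated over $E$. In particular $\ld M=\infty$. So the Gorenstein hypothesis in Theorem \ref{main} cannot be removed.

Now let $G=A\ltimes A'(-3)$ be the trivial extension. It is Gorenstein of type $(0,-3)$. The $A$-module $A'(-3)$ has a $1$-linear resolution, since $D'$ has a linear resolution over $D$. So $G$ is Koszul, by the graded form of Gulliksen's formula for the Poincar\'e series of a trivial extension \cite{gu}. Hence $\ASreg G=3$. View $M$ as a $G$-module through the retraction $G\to A$. Restriction along $A\subseteq G$ gives a surjection $\Ext^*_G(M,k)\to\Ext_A^*(M,k)$ which is compatible with Yoneda products. Therefore $\Ext^*_G(M,k)$ is not finitely generated over $\Ext^*_G(k,k)$. So Theorem \ref{main} fails for AS-Gorenstein algebras of AS-regularity $3$.
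\end{example}

\begin{thebibliography}{CINR}

\bibitem[AE]{ae} L. L. Avramov and D. Eisenbud, \emph{Regularity of modules over a Koszul algebra}, J. Algebra 153 (1992).

\bibitem[AIS]{ais} L. L. Avramov, S. B. Iyengar and L. M. \c Sega, \emph{Free resolutions over short local rings}, J. London Math. Soc. 78 (2008).

\bibitem[AP]{ap} L. L. Avramov and I. Peeva, \emph{Finite regularity and Koszul algebras}, Amer. J. Math. 123 (2001).

\bibitem[Bu]{bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CINR]{cinr} A. Conca, S. B. Iyengar, H. D. Nguyen and T. R\"omer, \emph{Absolutely Koszul algebras and the Backelin-Roos property}, Acta Math. Vietnam. 40 (2015).

\bibitem[DW]{dw} Z.-C. Dong and Q.-S. Wu, \emph{Non-commutative Castelnuovo-Mumford regularity and AS-regular algebras}, J. Algebra 322 (2009); arXiv:0808.0407.

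\bibitem[EFS]{efs} D. Eisenbud, G. Fl{\o}ystad and F.-O. Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[Gu]{gu} T. H. Gulliksen, \emph{Massey operations and the Poincar\'e series of certain local rings}, J. Algebra 22 (1972).

\bibitem[HI]{hi} J. Herzog and S. Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra 201 (2005).

\bibitem[Jo1]{jo1} P. J{\o}rgensen, \emph{Non-commutative graded homological identities}, J. London Math. Soc. 57 (1998).

\bibitem[Jo2]{jo2} P. J{\o}rgensen, \emph{Linear free resolutions over non-commutative algebras}, Compos. Math. 140 (2004).

\bibitem[JZ]{jz} P. J{\o}rgensen and J. J. Zhang, \emph{Gourmet's guide to Gorensteinness}, Adv. Math. 151 (2000).

\bibitem[KWZ]{kwz} E. Kirkman, R. Won and J. J. Zhang, \emph{Homological regularities and concavities}, arXiv:2107.07474.

\bibitem[MZ]{mz} R. Mart\'inez-Villa and D. Zacharia, \emph{Approximations with modules having linear resolutions}, J. Algebra 266 (2003).

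\bibitem[Pi]{pi} D. Piontkovski, \emph{Coherent algebras and noncommutative projective lines}, J. Algebra 319 (2008).

\bibitem[PP]{pp} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem[R\"o]{rom} T. R\"omer, \emph{On the regularity over positively graded algebras}, J. Algebra 319 (2008).

\bibitem[Ro]{roos} J.-E. Roos, \emph{Good and bad Koszul algebras and their Hochschild homology connection}, J. Pure Appl. Algebra 201 (2005).

\bibitem[Sj]{sj} G. Sj\"odin, \emph{The Poincar\'e series of modules over a local Gorenstein ring with $\m^3=0$}, preprint, Stockholm University, 1979.

\bibitem[SSW]{ssw} L. W. Small, J. T. Stafford and R. B. Warfield, \emph{Affine algebras of Gelfand-Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. 97 (1985).

\bibitem[SV]{sv} S. P. Smith and M. Van den Bergh, \emph{Noncommutative quadric surfaces}, J. Noncommut. Geom. 7 (2013).

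\bibitem[Ue]{ue} K. Ueyama, \emph{Graded maximal Cohen-Macaulay modules over noncommutative graded Gorenstein isolated singularities}, J. Algebra 383 (2013).

\bibitem[VdB]{vdb} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997).

\bibitem[Ya]{ya} K. Yanagawa, \emph{Linearity defect and regularity over a Koszul algebra}, Math. Scand. 104 (2009); arXiv:0707.1134.

\bibitem[Ye]{ye} A. Yekutieli, \emph{Dualizing complexes over noncommutative graded algebras}, J. Algebra 153 (1992).

\bibitem[YZ]{yz} A. Yekutieli and J. J. Zhang, \emph{Rings with Auslander dualizing complexes}, J. Algebra 213 (1999).

\end{thebibliography}

\end{document}
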